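\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\equpt}{\mathcal{E}_q}
\newcommand{\sensi}{\mathcal{S}}
\newcommand{\nono}{\mathcal{N}}
\newcommand{\cls}{\mathcal{C}}
\newcommand{\machine}[1]{\mathcal{M}_{#1}}
\newcommand{\acc}{Q_{\mathrm{acc}}}
\newcommand{\start}{\triangleright}
\DeclareMathOperator{\sgn}{sgn}

\title{Topological Classification of 2D Cellular Automata:
  A Single Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  A two-dimensional cellular automaton (CA) may be sensitive, may have
  equicontinuous points, or may have neither property. Sablik and
  Theyssier proved that these three classes are pairwise recursively
  inseparable and that none of them is r.e.\ or co-r.e. We give a
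  short proof of this theorem, using one construction and the
  undecidability of the halting problem. To each recursive language
  $R$ we associate a CA which is sensitive exactly when $R$ is finite,
  and which has an equicontinuous point exactly when some infinite
  word has infinitely many prefixes in $R$. The same construction
  shows that the existence of equicontinuous points is
  $\Sigma^1_1$-complete in dimension 2.
\end{abstract}

\section{Introduction}

A cellular automaton acts on the colourings of a lattice by finitely
many states, updating all cells at once by the same local rule. This
action is continuous for the product topology. One can therefore
classify cellular automata as dynamical systems, by asking whether a
change made far away from a window can ever be observed inside it.

In dimension 1, K\r{u}rka~\cite{Kurka97} proved that every CA belongs
to exactly one of two classes:
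\begin{itemize}
\item $\equpt$, the CA that have an equicontinuous point;
\item $\sensi$, the CA that are sensitive to initial conditions.
\end{itemize}
Durand, Formenti and Varouchas~\cite{DFV} showed that this alternative
is undecidable. In dimension 2, Sablik and Theyssier~\cite{ST08,ST11}
discovered that the class $\nono$ of the remaining CA is not empty.
Their main theorem states that $\equpt$, $\sensi$ and $\nono$ are
pairwise recursively inseparable, and that none of them is r.e.\ or
co-r.e. More recently, Favereau and Salo~\cite{FS} proved that $\sensi$
is $\Sigma^0_3$-complete in dimension 2, which strengthens the part of
the theorem that concerns $\sensi$ alone. Audouard and
Theyssier~\cite{AT} found a CA of class $\nono$ on free groups.

The proof in~\cite{ST08} starts from an automaton with seventeen
transition schemes, in which particles split in two to get around
obstacles and then recombine. It goes on to modify this automaton in
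three ways, and it also uses the reduction of~\cite{DFV} and Berger's
theorem on the domino problem~\cite{Berger}. We replace all of this by
one family of automata (section~\ref{sec:construction}), defined by
three local tests and the disjunction of two bits. The theorem then
follows by applying the construction to finite modifications of the
languages $\emptyset$, $0^*1$ and $0^*$ (section~\ref{sec:classif}).

Several ideas come from earlier work. The strategy is that
of~\cite{ST08,ST11}: truncate a configuration, wait until its invalid
obstacles have eroded, and send in a signal from far away. Obstacles
made of concentric layers also appear there. Bits that spread through
an environment, in their case by addition modulo 2, are used by
Barbieri, Garc\'ia-Ramos and Taati~\cite{BGT} and in~\cite{AT}. Drawing
computations in the plane goes back to Wang~\cite{Wang}, and our
criterion for equicontinuous points is a recurrence condition like
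that of Harel~\cite{Harel}.

Two changes account for the simplification. First, the signal may run
\emph{through} the rim of an obstacle. Obstacles can then touch each
other, no rule is needed to steer around them, and the existence of a
path for the signal comes down to one inequality. Second, an obstacle
may end at any accepting time of the computation it carries, so that a
single kind of obstacle serves for all three classes.

At the end of section~\ref{sec:classif} we recover the other two
non-recursivity results of~\cite{ST08}. We also show that $\equpt$ is
$\Sigma^1_1$-complete and that $\nono$ is $\Pi^1_1$-complete. The
complexity of $\equpt$ was left open in~\cite{ST08} and in~\cite{FS}.

\section{Definitions}

For $z=(z_1,z_2)\in\Z^2$, write $\|z\|=|z_1|+|z_2|$ and
$\sgn z=(\sgn z_1,\sgn z_2)$, with $\sgn 0=0$. The \emph{diamond} of
radius $n$ is $D_n=\{z:\|z\|\leq n\}$. The \emph{neighbours} of $z$
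are the eight cells $z+u$ with $u\in\U=\{-1,0,1\}^2\setminus\{(0,0)\}$.
Checking one coordinate at a time, we have for all $p\in\Z^2$ and
$u\in\U$:
\begin{equation}\label{eq:sign}
  \|p+u\|-\|p\|=\|\sgn(p)+u\|-\|\sgn(p)\|.
\end{equation}

Let $\A$ be a finite set of states. A \emph{configuration} is an
element of $\A^{\Z^2}$, and the distance between distinct
configurations is
$d(x,y)=2^{-\min\{\|z\|_\infty\,:\,x(z)\neq y(z)\}}$. A \emph{2D CA} is
a map $F$ on configurations of the form
$F(x)(z)=f\bigl((x(z+v))_{v\in V}\bigr)$ with $V\subset\Z^2$ finite. It
is given by the finite table of $f$, so a class of CA can be viewed as
a set of integers. Two disjoint classes are \emph{recursively
inseparable} if no recursive set contains one and is disjoint from the
other.

$\bullet$ $x$ is an \emph{equicontinuous point} of $F$ if for every
$\varepsilon>0$ there is $\delta>0$ such that $d(x,y)<\delta$ implies
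$d(F^t(x),F^t(y))<\varepsilon$ for all $t\in\N$.

$\bullet$ $F$ is \emph{sensitive}, with \emph{constant}
$\varepsilon>0$, if for every $x$ and every $\delta>0$ there are $y$
and $t$ such that $d(x,y)<\delta$ and $d(F^t(x),F^t(y))>\varepsilon$.

We use these notions through the usual language of blocking patterns.
Say that $x$ \emph{blocks} a finite set $W\subset\Z^2$ if there is $k$
such that, whenever $y$ agrees with $x$ on $D_k$, the configurations
$F^t(y)$ and $F^t(x)$ agree on $W$ for all $t\in\N$. Every finite set
lies in a diamond, so the definitions become:
\begin{itemize}
\item $x$ is an equicontinuous point if and only if it blocks every
  $D_m$;
\item $F$ is sensitive if and only if some $D_m$ is blocked by no
  configuration.
\end{itemize}
In particular $\equpt$ and $\sensi$ are disjoint. From now on,
$\equpt$, $\sensi$ and $\nono$ denote classes of 2D CA.

\section{A CA Whose Class Is Dictated by a Language}
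\label{sec:construction}

Fix a recursive language $R\subseteq\{0,1\}^*$. The CA $F_R$ built in
this section has two components:
\begin{itemize}
\item a \emph{solid component}, which carries computations and can
  only be erased;
\item a \emph{signal component}, whose bits travel leftwards and are
  stopped only in the interior of solid regions.
\end{itemize}

\paragraph{The computation.}
Consider a Turing machine on a bi-infinite tape, each cell of which
holds a read-only bit and a work symbol. The head starts on cell $0$,
and the \emph{input} is the infinite word
$\alpha=\alpha_1\alpha_2\cdots$ formed by the bits of cells
$1,2,\dots$ The machine works in stages $k=0,1,2,\dots$, each lasting
at least one step. At stage $k$, ignoring all other bits, it decides
whether $w=\alpha_1\cdots\alpha_k$ is in $R$. If so, it returns to cell
$0$ and spends one step there in a special \emph{accepting} state
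before going on. The time of this step depends only on $w$. We call it
$\tau(w)$, and we may assume that $\tau(w)>|w|$.

Write this machine in the standard way as a 1D CA with local rule
$g:Q^3\to Q$. Among the \emph{letters} of $Q$, the letters $0$ and $1$
stand for cells with that bit, a blank work symbol and no head, and
$\start$ stands for the initial content of cell $0$, head included.
Let $\acc$ be the set of letters that carry the head in its accepting
state. A \emph{diagram} is a map $\lambda:\Z\times\N\to Q$ such that
$\lambda(0,0)=\start$, $\lambda(i,0)\in\{0,1\}$ for $i\neq0$, and
\[
  \lambda(i,j+1)=g\bigl(\lambda(i-1,j),\lambda(i,j),\lambda(i+1,j)\bigr).
\]
Its input is $\lambda(1,0)\lambda(2,0)\cdots$. By construction,
\begin{equation}\label{eq:accept}
  \lambda(0,n)\in\acc\iff
  n=\tau(w)\text{ for some prefix $w\in R$ of the input.}
\end{equation}

\paragraph{The local rule.}
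Every cell of $F_R$ carries a \emph{bit}. In addition, it is either
\emph{empty} or \emph{solid}. A solid cell $z$ carries a letter from
$Q$ and a \emph{sign} $s(z)=(s_1(z),s_2(z))\in\{-1,0,1\}^2$, which is
meant to be the sign of its position relative to some centre.

Two neighbours $z$ and $z+u$ are \emph{linked} if both are solid and
\[
  s(z)=\sgn(p),\quad s(z+u)=\sgn(p+u)\qquad\text{for some }p\in\Z^2.
\]
This relation is symmetric, and it is enough to look for $p$ in
$\{-2,\dots,2\}^2$. A cell is \emph{shielded} if it is linked to all
eight of its neighbours.

An empty cell stays empty. A solid cell $z$ of sign $s$ keeps its sign
and its letter if it passes the three tests below, and becomes empty
otherwise.
\begin{enumerate}
\item[(T1)] It is linked to $z+u$ for every $u\in\U$ such that
  $\|s+u\|\leq\|s\|$.
\item[(T2)] Its letter is $\start$ if $s=(0,0)$, and is $0$ or $1$ if
  $s=(\pm1,0)$. If $s_2=1$, its letter is the image under $g$ of the
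  letters at $z+(-1,-1)$, $z+(0,-1)$ and $z+(1,-1)$. (These three
  cells are among those required by (T1).)
\item[(T3)] If $s=(0,1)$ and its letter is not in $\acc$, it is linked
  to $z+(0,1)$.
\end{enumerate}
The new bit of a cell $z$ is $0$ if $z$ is shielded. Otherwise it is
the maximum of the bits at $z+(1,1)$ and $z+(1,-1)$.

This completes the definition of $F_R$. Its table can be computed from
a program deciding $R$. Note that the bits have no effect on the solid
component.

\paragraph{Obstacles.}
In a configuration, a set $c+D_n$ is an \emph{obstacle} of centre $c$
and radius $n$ if:
\begin{itemize}
\item each cell $c+p$ with $p\in D_n$ is solid, has sign $\sgn p$ and
  passes (T2);
\item $n=0$, or the letter of the top cell $c+(0,n)$ is in $\acc$.
\end{itemize}
See figure~\ref{fig:obstacle}. These conditions involve no cell outside
$c+D_n$. In particular, obstacles may touch or be nested.

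\begin{figure}
  \[
  \begin{array}{ccccccc}
    &&&\downarrow\\
    &&\searrow&\downarrow&\swarrow\\
    &\searrow&\searrow&\boxed{\downarrow}&\swarrow&\swarrow\\
    \rightarrow&\rightarrow&\boxed{\rightarrow}&\boxed{\bullet}
      &\boxed{\leftarrow}&\leftarrow&\leftarrow\\
    &\nearrow&\nearrow&\boxed{\uparrow}&\nwarrow&\nwarrow\\
    &&\nearrow&\uparrow&\nwarrow\\
    &&&\uparrow
  \end{array}
  \]
  \caption{The signs in an obstacle of radius 3, each sign $s$ being
    drawn as the vector $-s$. The boxed cells are shielded whatever
    lies outside.}
  \label{fig:obstacle}
\end{figure}

The upper half of an obstacle is a piece of a diagram, which gives the
following lemma.

\begin{lemma}\label{lem:content}
  \begin{enumerate}
  \item In an obstacle of centre $c$ and radius $n\geq1$, the letters
    at $c+(1,0),\dots,c+(n,0)$ form a binary word which has a prefix
    $w\in R$ with $\tau(w)=n$.
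  \item For each infinite binary word $\alpha$, there is a
    configuration in which $D_{\tau(w)}$ is an obstacle for every
    prefix $w\in R$ of $\alpha$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  1. Extend the middle row of the obstacle by $0$'s, and let $\lambda$
  be the diagram that starts from this row. By (T2) and induction on
  $j\geq 0$, the letter at $c+(i,j)$ is $\lambda(i,j)$ whenever
  $|i|+j\leq n$. So $\lambda(0,n)\in\acc$, and we conclude
  by~\eqref{eq:accept} and $|w|<\tau(w)$.

  2. Make every cell $p$ solid with sign $\sgn p$. Write a diagram with
  input $\alpha$ on the upper half-plane and any letters below it, and
  apply~\eqref{eq:accept}.\qed
\end{proof}

Obstacles protect their interior from all outside influence.

\begin{lemma}\label{lem:protect}
  If $c+D_n$ is an obstacle of $x$ and $n\geq2$, then $x$ blocks
  $c+D_{n-2}$.
\end{lemma}
\begin{proof}
  Let $y$ agree with $x$ on $c+D_n$. Any two neighbours in the obstacle
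  are linked. By~\eqref{eq:sign}, test (T1) at $c+p$ only concerns
  cells $c+p+u$ with $\|p+u\|\leq\|p\|$, so all cells of the obstacle
  pass it. They pass (T2) by definition. They pass (T3) because the top
  cell has its letter in $\acc$ and the other cells of sign $(0,1)$ are
  linked to the cell above them. By induction, the obstacle is present
  in every $F_R^t(y)$, with the same letters. The cells of $c+D_{n-2}$
  are therefore always shielded, and their bits are $0$ at all times
  $t\geq1$.\qed
\end{proof}

We now prove that nothing else can block a window. Call a configuration
\emph{stable} if it has finitely many solid cells and all of them pass
the three tests.

\begin{lemma}\label{lem:shape}
  The solid cells of a stable configuration can be partitioned into
  obstacles, in such a way that two neighbours are linked if and only
  if they lie in the same part.
\end{lemma}
\begin{proof}
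  Let $z$ be solid. If $s_1(z)\neq0$, call $z-(s_1(z),0)$ the
  \emph{horizontal parent} of $z$. By (T1) it is linked to $z$, so it
  has second sign $s_2(z)$ and first sign $s_1(z)$ or $0$. As there are
  finitely many solid cells, the chain of horizontal parents starting
  at $z$ ends at a cell of first sign $0$ (possibly $z$ itself). Let
  $c_1(z)$ be the abscissa of that cell. Define vertical parents and
  the ordinate $c_2(z)$ symmetrically, and call
  $c(z)=(c_1(z),c_2(z))$ the centre of $z$. Then $s(z)=\sgn(z-c(z))$.

  \emph{A cell has the same centre as its parents.} By symmetry,
  consider the horizontal parent $z'=z-(\sigma,0)$, where
  $\sigma=s_1(z)$. Clearly $c_1(z')=c_1(z)$. All cells in the chain of
  vertical parents of $z$ have first sign $\sigma$. Translating this
  chain by $-(\sigma,0)$ thus gives solid cells with the same second
  signs, and these form the chain of vertical parents of $z'$. Hence
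  $c_2(z')=c_2(z)$.

  \emph{Linked cells have the same centre.} Let $z$ and $z+u$ have
  signs $\sgn(p)$ and $\sgn(p+u)$. If $u_1\neq0$, one of the integers
  $p_1$ and $p_1+u_1$ is further from $0$ than the other, and the
  horizontal parent of the corresponding cell lies in the column of the
  other cell. Replace the cell by this parent, which has the same
  centre and the same second sign. The two cells are now in one column.
  If $u_2=0$ they coincide. Otherwise, by the same argument for $p_2$
  and $p_2+u_2$, one is the vertical parent of the other.

  \emph{The cells with a given centre form an obstacle.} Let
  $O\neq\emptyset$ be the set of solid cells of centre $c$, and let
  $n=\max_{z\in O}\|z-c\|$. If $c+p\in O$ and $\|p+u\|\leq\|p\|$ with
  $u\in\U$, then $c+p$ is linked to $c+p+u$ by (T1)
  and~\eqref{eq:sign}, so $c+p+u\in O$. Such moves lead from any point
  of norm $n$ to all of $D_n$: diagonal moves go around each sphere
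  $\|p\|=r$, and a step towards the origin leads to the next smaller
  sphere. Hence $O=c+D_n$. Each cell $c+p$ of $O$ has sign $\sgn p$, so
  any two neighbours in $O$ are linked. Finally, the top cell of $O$ is
  not linked to the cell above it, which is outside $O$. If $n\geq1$,
  its letter is in $\acc$ by (T3).\qed
\end{proof}

Because obstacles are diamonds, the signal meets no dead end.

\begin{lemma}\label{lem:path}
  In a stable configuration, if $z+(1,1)$ and $z+(1,-1)$ are both
  shielded, then so is $z$.
\end{lemma}
\begin{proof}
  Both cells are linked to $z$, so all three lie in one part $c+D_n$
  of the partition of lemma~\ref{lem:shape}. Since
  $\max_{u\in\U}\|p+u\|=\|p\|+2$, a cell $c+p$ of this part is shielded
  if and only if $\|p\|\leq n-2$. For $z=c+p$ we have
  \[
    \|p\|\leq|p_1+1|+|p_2|+1
    =\max\bigl(\|p+(1,1)\|,\|p+(1,-1)\|\bigr)\leq n-2,
  \]
  so $z$ is shielded.\qed
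\end{proof}

\begin{lemma}\label{lem:converse}
  If $x$ blocks $D_m$, then $D_m$ is contained in an obstacle of $x$.
\end{lemma}
\begin{proof}
  Let $k$ be as in the definition of blocking. For $b\in\{0,1\}$, let
  $y_b$ agree with $x$ on $D_k$ and be empty with bit $b$ everywhere
  else. The orbits of $y_0$ and $y_1$ agree on $D_m$. They also have
  the same solid component, which is finite and can only decrease. It
  is therefore constant from some time $t_0$ on, and
  $y=F_R^{t_0}(y_0)$ is stable.

  Suppose that some $z\in D_m$ is not shielded in $y$. By
  lemma~\ref{lem:path}, there is an infinite path $z=z^0,z^1,\dots$ of
  cells not shielded in $y$, with $z^{i+1}-z^i\in\{(1,1),(1,-1)\}$.
  Choose $i_0\geq 0$ such that $z_1+i_0>k$, and let $t=t_0+i_0$.

  In the orbit of $y_1$, the cell $z^t$ has bit $1$ at time $0$. For
  $0\leq i<t$, the cell $z^i$ is not shielded at time $t-i-1$: if
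  $i\geq i_0$ it is always empty, and if $i<i_0$ then $t-i-1\geq t_0$.
  So the bit $1$ travels along the path, and $z$ has bit $1$ at time
  $t$. In the orbit of $y_0$, on the other hand, a bit $1$ at $z$ at
  time $t$ could only come from a bit $1$ at time $0$ in column
  $z_1+t>k$, and there is none. This is a contradiction.

  Thus all cells of $D_m$ are shielded in $y$, and by
  lemma~\ref{lem:shape} they lie in a single obstacle of $y$. Every
  solid cell of $y$ is solid in $x$ with the same sign and letter, so
  this is also an obstacle of $x$.\qed
\end{proof}

The class of $F_R$ can now be read off from $R$.

\begin{proposition}\label{prop:sens}
  $F_R$ is sensitive if and only if $R$ is finite.
\end{proposition}
\begin{proof}
  By lemmas~\ref{lem:protect} and~\ref{lem:converse}, $F_R$ is
  sensitive if and only if the radii of obstacles are bounded. By
  lemma~\ref{lem:content}, the positive radii are exactly the numbers
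  $\tau(w)$ with $w\in R$. Since $\tau(w)>|w|$, they are bounded if and
  only if $R$ is finite.\qed
\end{proof}

\begin{proposition}\label{prop:equ}
  $F_R$ has an equicontinuous point if and only if some infinite word
  has infinitely many prefixes in $R$.
\end{proposition}
\begin{proof}
  Given such a word, lemma~\ref{lem:content} provides a configuration
  with arbitrarily large obstacles centred at the origin. By
  lemma~\ref{lem:protect}, it blocks every $D_m$.

  Conversely, let $x$ be an equicontinuous point. By
  lemma~\ref{lem:converse}, it has arbitrarily large obstacles
  containing the origin. They all have the same centre $c$. Indeed, in
  any of them, $c_1$ is found by walking horizontally from the origin,
  in the direction opposite to its first sign, until the first sign is
  $0$, and $c_2$ is found likewise. By lemma~\ref{lem:content}, the
  letters at $c+(1,0),c+(2,0),\dots$ form an infinite binary word whose
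  prefixes $w\in R$ give infinitely many values of $\tau(w)$. There are
  therefore infinitely many such prefixes.\qed
\end{proof}

For example, the language $0^*1$ is infinite and no word has two
prefixes in it. So $F_{0^*1}$ is not sensitive and has no
equicontinuous point.

\section{Undecidability of the Classification}
\label{sec:classif}

Let $(\machine{i})_{i\in\N}$ be a standard enumeration of Turing
machines, all run on the empty input. We use only the fact that the set
of $i$ for which $\machine{i}$ does not halt is not r.e.

\begin{theorem}[Sablik and Theyssier~\cite{ST08}]\label{theo:main}
  None of the classes $\equpt$, $\sensi$ and $\nono$ is r.e.\ or
  co-r.e., and any two of them are recursively inseparable.
\end{theorem}

All the reductions needed are instances of one statement.

\begin{proposition}\label{prop:reduction}
  For any two distinct classes $\cls$ and $\cls'$ among $\equpt$,
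  $\sensi$ and $\nono$, there is a recursive map $\Phi$ from $\N$ to 2D
  CA such that $\Phi(i)\in\cls'$ if $\machine{i}$ halts and
  $\Phi(i)\in\cls$ otherwise.
\end{proposition}
\begin{proof}
  Let
  \[
    L_{\sensi}=\emptyset,\qquad L_{\nono}=0^*1,\qquad L_{\equpt}=0^*.
  \]
  By propositions~\ref{prop:sens} and~\ref{prop:equ}, each of these
  languages gives a CA of the class named in its subscript, and so does
  any language that differs from it by finitely many words. Define
  $R_i$ as follows. A word $w$ is in $R_i$ if either $\machine{i}$
  halts within $|w|$ steps and $w\in L_{\cls'}$, or $\machine{i}$ does
  not halt within $|w|$ steps and $w\in L_{\cls}$. This is decidable
  uniformly in $i$, so $\Phi(i)=F_{R_i}$ is recursive. If $\machine{i}$
  does not halt, then $R_i=L_{\cls}$. If it halts, then $R_i$ differs
  from $L_{\cls'}$ by finitely many words.\qed
\end{proof}

\begin{proof}[of theorem~\ref{theo:main}]
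  Take any $\cls\neq\cls'$, and let $\Phi$ be given by
  proposition~\ref{prop:reduction}. The set of non-halting machines is
  the preimage under $\Phi$ of every set that contains $\cls$ and is
  disjoint from $\cls'$. Hence no such set is r.e. In particular $\cls$
  is not r.e., the complement of $\cls'$ is not r.e., and no recursive
  set separates $\cls$ from $\cls'$.\qed
\end{proof}

Other choices of $R$ give the two further results of~\cite{ST08} that
distinguish dimension 2 from dimension 1.

\begin{proposition}
  There is no recursive function $h$ such that every sensitive 2D CA
  with $q$ states and neighbourhood $\{-1,0,1\}^2$ admits $2^{-h(q)}$
  as a sensitivity constant.
\end{proposition}
\begin{proof}
  Use proposition~\ref{prop:reduction} with $\cls=\equpt$ and
  $\cls'=\sensi$. If $\machine{i}$ halts after exactly $T\geq2$ steps,
  then $\Phi(i)$ is sensitive and $0^{T-1}\in R_i$. By
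  lemmas~\ref{lem:content} and~\ref{lem:protect}, some configuration
  blocks $D_{T-2}$, so every sensitivity constant of $\Phi(i)$ is less
  than $2^{-\lfloor T/2\rfloor}$. A function $h$ as above would thus
  give a bound on $T$ computable from $i$, and decide the halting
  problem.\qed
\end{proof}

\begin{proposition}
  Some 2D CA in $\equpt$ has no recursive equicontinuous point.
\end{proposition}
\begin{proof}
  Kleene~\cite{Kleene} constructed an infinite, recursive,
  prefix-closed set $R\subseteq\{0,1\}^*$ with no recursive infinite
  branch. By K\H{o}nig's lemma $R$ has an infinite branch, so
  $F_R\in\equpt$. The proof of proposition~\ref{prop:equ} shows that
  every equicontinuous point has an infinite branch of $R$ written on a
  half-row, so it cannot be recursive.\qed
\end{proof}

Finally, Sablik and Theyssier~\cite{ST08} expected all three classes to
be arithmetical. This is true of $\sensi$~\cite{FS}, but the other two
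are not. Favereau and Salo~\cite{FS} had raised this possibility for
$\equpt$.

\begin{proposition}
  $\equpt$ is $\Sigma^1_1$-complete and $\nono$ is $\Pi^1_1$-complete.
\end{proposition}
\begin{proof}
  Whether a pattern on $D_k$ determines the states of $D_m$ at a given
  time $t$ is decidable. So being an equicontinuous point is an
  arithmetical property of a configuration, and $\equpt$ is
  $\Sigma^1_1$. For the same reason $\sensi$ is arithmetical, since its
  description by blocking quantifies only over finite patterns. Hence
  $\nono$ is $\Pi^1_1$.

  Let $X\subseteq\N$ be $\Sigma^1_1$. By Kleene's normal form
  (see~\cite[Chapter~16]{Rogers}), there are uniformly recursive trees
  $T_i\subseteq\N^*$ such that $i\in X$ if and only if $T_i$ has an
  infinite branch. Let
  \[
    R_i=0^*1\ \cup\
    \{0^{n_1}1\cdots0^{n_k}1:(n_1,\dots,n_k)\in T_i\}.
  \]
  This language is infinite, and an infinite word has infinitely many
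  prefixes in it if and only if it codes an infinite branch of $T_i$.
  By propositions~\ref{prop:sens} and~\ref{prop:equ}, $F_{R_i}$ is in
  $\equpt$ if $i\in X$, and in $\nono$ otherwise.\qed
\end{proof}

\section{Open problems}

The automata $F_R$ work by erasing information, so the construction
says nothing about reversible CA. One may ask whether
theorem~\ref{theo:main} remains true for reversible 2D CA. The exact
complexity of sensitivity in that setting is also asked for
in~\cite{FS}.

Lemmas~\ref{lem:shape} and~\ref{lem:path} are the two places where the
geometry of $\Z^2$ matters most. Analogues on other groups would help
with the problem, studied in~\cite{AT}, of determining the finitely
generated groups on which $\nono$ is empty.

\end{document}
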